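\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zs}{z_{*}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\slope}{\operatorname{slope}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ac}{\mathcal{A}}

\title[The optimal integer slope for rational diagonals]{The optimal integer slope for the automatic complexity\\ of rational diagonals modulo prime powers}
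\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_\alpha(G)$ be the size of the minimal automaton for the coefficients modulo $p^\alpha$ of a diagonal $G=\Diag(N/Q)$ over $\Zp$, where $Q(0)$ is a unit. Shvets proved that the slope $\limsup\alpha^{-1}\log_pK_\alpha(G)$ is at most $|J|+1$, for a set $J$ of lattice points that can have $\prod_i(h_i+1)$ elements when the partial degrees are $h_1,\dots,h_m$. We lower this bound to $\log_p\rho$, where $\rho$ is the spectral radius of an explicit integer matrix. In particular the slope is at most $H+1$, where $H=h_1\cdots h_m$, and only the degrees of the squarefree part of $Q$ modulo $p$ matter. We then prove that $H+1$ is the least integer bound for every $m\ge2$ and all positive degrees. For $H\ge2$ and large $p$, a generic input has $K_\alpha(G)\ge(p^H-1)(2p^H)^{\alpha-1}$. For $H=1$, the central Delannoy numbers have $K_\alpha=4\cdot25^{\alpha-1}+O(5^\alpha)$ at $p=5$, so they attain the slope $H+1$.
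\end{abstract}

\maketitle

\section{Introduction}

\subsection{The growth of the kernel}
Let $p$ be a prime, and let $N,Q$ be nonzero polynomials over $\Zp$ in $z=(z_1,\dots,z_m)$, with $Q(0)\in\Zp^\times$. Write $g(n)$ for the coefficient of $(z_1\cdots z_m)^n$ in $N/Q$, and put $G=\Diag(N/Q)=\sum_ng(n)x^n$. Let $K_\alpha(G)$ be the number of distinct sequences
\[
 \bigl(g(p^kn+v)\bmod p^\alpha\bigr)_{n\ge0}\qquad(k\ge0,\ 0\le v<p^k).
\]
These sequences form the $p$-kernel of $G$ modulo $p^\alpha$, which is finite \cite{DL87}. They are the states of the smallest automaton that computes $g(n)\bmod p^\alpha$ from the base-$p$ digits of $n$, lowest digit first. We study
\[
 \slope(G)=\limsup_{\alpha\to\infty}\frac{\log_pK_\alpha(G)}{\alpha}.
\]

Shvets recently proved that the slope is finite. Write $\Delta(\cdot)$ for the Newton polytope and $\one=(1,\dots,1)$. Let $J$ be the set of $u\in\Z_{\ge0}^m$ such that
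\begin{equation}\label{eq:member}
 u+\eta\one\in(1-\varepsilon)\Delta(Q)+\varepsilon\Delta(N)
\end{equation}
for some $\eta\in[0,1)$ and $\varepsilon\in(0,1/p]$. Then \cite[Theorem~1.2]{Sh26}
\begin{equation}\label{eq:shvets}
 K_\alpha(G)\le p^{(|J|+1)\alpha-1}+\frac{p^\alpha-1}{p-1}.
\end{equation}
For positive integers $h_1,\dots,h_m$ we put
\[
 H=h_1\cdots h_m,\qquad D=(h_1+1)\cdots(h_m+1).
\]
If $N$ and $Q$ have degree at most $h_i$ in $z_i$, then \eqref{eq:shvets} gives $\slope(G)\le D+1$. How large can the slope really be?

\subsection{Two upper bounds}
The set $J$ collects the lattice points of all translates in \eqref{eq:member}. We use one translate at a time, and only those in general position.

\begin{definition}\label{def:rho}
For irrational $\eta\in(0,1)$, let $J_\eta$ be the set of $u\in\Z_{\ge0}^m$ that satisfy \eqref{eq:member} for all sufficiently small $\varepsilon>0$. Put $r=\max_\eta|J_\eta|$. For a suitable integer $q$, the set $J_\eta$ is constant on each interval $(i/q,(i+1)/q)$ (Section~\ref{subsec:polytope}). The operator
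\begin{equation}\label{eq:transfer}
 (\mathcal T\psi)(\eta)=p^{|J_\eta|}\sum_{a=0}^{p-1}\psi\Bigl(\frac{\eta+a}{p}\Bigr)
\end{equation}
acts on the functions that are constant on these intervals by a $q\times q$ integer matrix. Let $\rho=\rho(N,Q)$ be its spectral radius.
\end{definition}

\begin{theorem}\label{thm:main}
Let $G=\Diag(N/Q)$ as above.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\slope(G)\le\log_p\rho$, and $K_\alpha(G)=O(\rho^\alpha)$ if $r\ge1$. Moreover
\[
 \rho\le p^{r+1},\qquad r\le\min\Bigl(|J|,\ \prod_i\deg_{z_i}Q\Bigr),
\]
and $\rho<p^{r+1}$ unless $|J_\eta|$ is independent of $\eta$.
\item Let $f\in\Zp[z]$ have unit constant term, and suppose that $Q$ divides a power of $f$ modulo $p$. Then $\slope(G)\le\log_p\rho(f,f)\le1+\prod_i\deg_{z_i}f$, for every numerator $N$.
\end{enumerate}
\end{theorem}

The implied constant depends on $N$, $Q$ and $p$. In terms of the degrees we have an explicit bound.

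\begin{theorem}\label{thm:degree}
If $N$ and $Q$ have degree at most $h_i$ in $z_i$, then
\[
 K_\alpha(G)\le p^{(H+1)\alpha-1}+(p^D+1)\,p^{2\alpha-2}\qquad(\alpha\ge1).
\]
\end{theorem}

\subsection{Two lower bounds}
The next theorem shows that a generic input has slope greater than $H$.

\begin{theorem}\label{thm:lower}
Let $m\ge2$, $H\ge2$ and $\kappa\ge1$. There is a nonzero integer polynomial $\delta$ in $D$ variables, depending only on $h_1,\dots,h_m$ and the integer $\kappa$, with the following property. Let $p$ be a prime, let $Q\in\Zp[z]$ satisfy $\deg_{z_i}Q\le h_i$, and suppose that $\delta$ takes a unit value at the coefficients of $Q$. Then $Q(0)$ is a unit, and for every $N\not\equiv0\pmod p$ with $\deg_{z_i}N<h_i$ for all $i$,
\[
 K_\alpha\bigl(\Diag(N/Q)\bigr)\ge(p^H-1)\,(\kappa p^H)^{\alpha-1}\qquad(\alpha\ge1).
\]
\end{theorem}

The hypothesis holds for a proportion $1-O(1/p)$ of all $Q$ modulo $p$. The case $H=1$ is covered by an example in which the upper bound for the slope is attained.

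\begin{theorem}\label{thm:delannoy}
Let $p=5$, and let $G=\Diag\bigl(1/(1-z_1-z_2-z_1z_2)\bigr)$ be the series of central Delannoy numbers. Then
\[
 4\cdot25^{\alpha-1}\le K_\alpha(G)<4\cdot25^{\alpha-1}+5^{\alpha-1}\qquad(\alpha\ge1).
\]
\end{theorem}

Multiplying this denominator by $\prod_{i\ge3}(1-z_i)$ does not change the diagonal. So for every $m\ge2$ and all $h_1,\dots,h_m\ge1$,
\begin{equation}\label{eq:sup}
 H<\sup\slope(G)\le H+1,
\end{equation}
where the supremum is over all primes and all inputs within these degrees. Thus $H+1$ is the least integer that bounds the slope. For $H\ge2$ we do not determine the supremum more precisely.

\subsection{Algebraic series and examples}

\begin{corollary}\label{cor:furst}
Let $P\in\Zp[x,y]$ have bidegree at most $(h,d)$, with $P(0,0)=0$ and $\partial_yP(0,0)$ a unit. The power series root $F$ with $F(0)=0$ satisfies
\[
 K_\alpha(F)\le p^{(hd+1)\alpha-1}+(p^{(h+1)d}+2)\,p^{2\alpha-2}.
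\]
\end{corollary}

The slope in \cite[Corollary~1.3]{Sh26} is $(h+1)d+1$. The table compares the two general bounds on four examples, with the representations used in \cite{Sh26}.
\begin{center}
\begin{tabular}{lcc}
\toprule
sequence & slope bound \eqref{eq:shvets} & Theorem~\ref{thm:main}\\
\midrule
Catalan numbers & $5$ & $2$\\
Motzkin numbers & $3$ & $2$\\
odd quadratic family, $p=2$ & $6$ & $3$\\
$(pn)!/n!^p$ & $2$ & $\log_p(2p-1)$\\
\bottomrule
\end{tabular}
\end{center}
To check the last column, note that $u\in J_\eta$ implies $u+\eta\one\in\Delta(Q)$. In the first two rows $\Delta(Q)$ has vertices $(0,0),(1,0),(1,2)$, so $J_\eta\subset\{0\}$. In the third it has vertices $(0,0),(2,1),(2,3)$, so $J_\eta\subset\{0,\one\}$. Here $3$ is the true slope \cite[Theorem~7.1]{Sh26}. In the last row $N=1$ and $Q=1-z_1-\dots-z_p$. Then $|J_\eta|$ is $1$ for $\eta<1/p$ and $0$ otherwise, and $p^{|J_\eta|}$ is a positive eigenfunction of $\mathcal T$ with eigenvalue $2p-1$.

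\subsection{Comparison with earlier work}
\emph{What is new.} As far as we know, \eqref{eq:shvets} is the only earlier general bound with finite slope. The bounds of Rowland and Yassawi \cite{RY26}, and those that follow from Beukers' linear schemes \cite{Be24}, have exponents of order $\alpha^{m+1}$. The slope in Theorem~\ref{thm:main} never exceeds $|J|+1$. The two can coincide: for the inputs of Theorem~\ref{thm:lower} one already has $|J|\le H$. We know no earlier lower bound for the slope that grows with the degrees. Shvets asks for such bounds, for smaller support sets, and whether the slope $|J|+1$ is ever attained \cite[\S10, items~1, 3 and~5]{Sh26}. Theorem~\ref{thm:delannoy} gives such an example, since there $J=\{0\}$.

\emph{Reduction modulo a prime.} Our upper bounds give nothing new at $\alpha=1$. The numbers $hd$ and $h_1h_2$ are the exponents in the bounds modulo $p$ of Bridy \cite{Bri17} and of Rowland, Stipulanti and Yassawi \cite[Theorem~35]{RSY25}. Theorem~\ref{thm:lower} gives $K_1\ge p^H-1$. So for $h_1h_2\ge2$ the bound $(1+o(1))p^{h_1h_2}$ for diagonals is sharp as $p\to\infty$.

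\emph{Sources of the method.} The expansion in Lemma~\ref{lem:cartier} is the one used in \cite{BV1,Be24}, and our module $\Omega_1$ is a form of the base-$p/Q$ representations of \cite{RY26}. The half-open box and the separate count of the zero orbit come from \cite{RSY25,RY26}. Counting states for a fixed \emph{window}, the last $\alpha-1$ digits read, is the main idea of \cite{Sh26}. Exceptional rays, return words and the separation of windows all appear in \cite[\S7]{Sh26} for one quadratic family.

For general degrees we replace the finite computations of that section by the following argument. The matrices of consecutive digits satisfy the linear recurrence of the diagonal. We show that the fundamental matrices of this recurrence are Zariski dense, so the digit matrices escape every hypersurface of bounded degree. The tools are pole reduction on a torus \cite{Ba93}, the difference module of twisted cohomology \cite{LS91}, its degeneration to critical points (compare \cite{MT23}), and the Lie algebra of stabilizers in the manner of Katz \cite{Ka82}. The matrices $\Psi_a$ of Section~\ref{sec:lower} are variants of the second Hasse--Witt matrix of \cite{BV3}.

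\section{Preliminaries: sections and pole modules}\label{sec:prelim}

\subsection{Sections}
Put $\zs=z_1\cdots z_m$ and $\theta_i=z_i\partial/\partial z_i$. For a digit $a\in\{0,\dots,p-1\}$ define $C_a(\sum s_uz^u)=\sum s_{pu+a\one}z^u$ on Laurent series whose exponents are bounded below. Comparing coefficients gives
\begin{equation}\label{eq:rules}
 C_a\bigl(S(z)S'(z^p)\bigr)=C_a(S)\,S',\qquad C_{a+1}S=C_a(\zs^{-1}S),\qquad C_a(\theta_i-a)S=p\,\theta_iC_aS.
\end{equation}
A word $w=a_0\cdots a_{k-1}$ has value $v=\sum a_ip^i$, and we put $C_w=C_{a_{k-1}}\cdots C_{a_0}$. We call the series $C_wS$ the \emph{sections} of $S$. The kernel of $G$ consists of the diagonals of the sections of $N/Q$. A congruence modulo $p^\alpha$ is always meant coefficientwise.

\subsection{Types}
Fix $f\in\Zp[z]$ with unit constant term. Fix a finite set $\mathcal N$ of integer linear forms, and integers $d_\ell\ge\max_{\Delta(f)}\ell$ for $\ell\in\mathcal N$. A \emph{type} is a vector $e\in\Z^{\mathcal N}$. For $j\ge1$, let $L_j(e)$ be the module of polynomials whose exponents satisfy
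\[
 \ell(u)\le jd_\ell+e_\ell\qquad(\ell\in\mathcal N).
\]
We always choose $\mathcal N$ so that these modules have finite rank, and write $\rk(e)$ for the rank of $L_1(e)$. For $n\ge1$ put
\[
 \Omega_n(e)=\Bigl\{\sum_{i\ge0}p^i\frac{A_i}{f^{n+i}}:\ A_i\in L_{n+i}(e)\Bigr\}\subset\Zp[[z]].
\]
Then $\Omega_n(e)$ and $\theta_i\Omega_n(e)$ lie in $\Omega_{n+1}(e)$, and
\begin{equation}\label{eq:split}
 \Omega_n(e)=L_n(e)/f^n+p\,\Omega_{n+1}(e).
\end{equation}
A word $w$ of length $k$ and value $v$ acts on types by
\[
 (e\cdot w)_\ell=\Bigl\lfloor\frac{e_\ell-v\,\ell(\one)}{p^k}\Bigr\rfloor .
\]
We have $(e\cdot w)\cdot w'=e\cdot ww'$. For fixed $e$, only finitely many types $e\cdot w$ occur.

\begin{lemma}\label{lem:cartier}
For every digit $a$ we have $C_a\Omega_n(e)\subset\Omega_{\lceil n/p\rceil}(e\cdot a)$.
\end{lemma}

\begin{proof}
Write $f^p=f(z^p)-pE$, where $E\in\Zp[z]$ is supported on $p\Delta(f)$. Let $A\in L_j(e)$ and $t=\lceil j/p\rceil$. Expanding $(f(z^p)-pE)^{-t}$ and using \eqref{eq:rules}, we get
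\[
 C_a\Bigl(\frac A{f^j}\Bigr)=\sum_{l\ge0}\binom{t+l-1}{l}p^l\,\frac{C_a(Af^{pt-j}E^l)}{f^{t+l}}.
\]
The polynomial $Af^{pt-j}E^l$ lies in $L_{p(t+l)}(e)$, so its image under $C_a$ lies in $L_{t+l}(e\cdot a)$. Now take $j=n+i$, multiply by $p^i$ and sum over $i$. The claim follows from $\lceil(n+i)/p\rceil\le\lceil n/p\rceil+i$.
\end{proof}

\section{Windows, orbits and the upper bounds}\label{sec:upper}

\subsection{Two counting lemmas}

\begin{lemma}[one digit]\label{lem:window}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $\beta\ge0$, the map $C_a$ sends each coset of $p^\beta\Omega_1(e)$ in $\Omega_1(e)$ into at most $p^{\rk(e)}$ cosets of $p^{\beta+1}\Omega_1(e\cdot a)$.
\item If every digit fixes $e$ and $|w|\ge\alpha-1$, then $C_w\Omega_1(e)$ has at most $p^{\rk(e)\alpha}$ elements modulo $p^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:split}, $\Omega_1(e)/p\Omega_2(e)$ is an $\F_p$-space of dimension at most $\rk(e)$. So a coset of $p^\beta\Omega_1(e)$ is a union of at most $p^{\rk(e)}$ cosets of $p^{\beta+1}\Omega_2(e)$. Since $C_a\Omega_2(e)\subset\Omega_1(e\cdot a)$, this gives (a). For (b), apply (a) to each of the last $\alpha-1$ digits, starting with $\beta=0$. Then split each resulting coset into cosets of $p^\alpha\Omega_2(e)$.
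\end{proof}

\begin{lemma}[one orbit]\label{lem:orbit}
Let $w$ be a nonempty word with $e\cdot w=e$, let $S\in\Omega_1(e)$ and $\beta\ge1$. The series $C_w^nS$, $n\ge0$, lie in at most $(p^{\rk(e)}+1)p^{\beta-1}$ cosets of $p^\beta\Omega_1(e)$.
\end{lemma}

\begin{proof}
Put $T=C_w$ and omit $e$ from the notation. The operator $T$ maps $p\Omega_2$ into $p\Omega_1$. On $\Omega_1/p\Omega_2$ it generates an algebra with at most $p^{\rk(e)}$ elements, by Cayley--Hamilton. Hence there are $b,c\ge1$ with $b+c\le p^{\rk(e)}+1$ such that $T^{c-1}U$ vanishes on this quotient, where $U=T^b-1$. Then $T^cU\Omega_1\subset p\Omega_1$, and so $T^{c\beta}U^i\Omega_1\subset p^{\min(i,\beta)}\Omega_1$. In
\[
 T^{c\beta}\bigl(T^{bp^{\beta-1}}-1\bigr)=\sum_{i=1}^{p^{\beta-1}}\binom{p^{\beta-1}}{i}T^{c\beta}U^i
\]
the binomial coefficient has valuation $\beta-1-v_p(i)\ge\beta-i$. The sum therefore maps $\Omega_1$ into $p^\beta\Omega_1$. The orbit meets at most $c\beta+bp^{\beta-1}\le(b+c)p^{\beta-1}$ cosets.
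\end{proof}

\subsection{Proofs of Theorem~\ref{thm:degree} and Corollary~\ref{cor:furst}}\label{subsec:box}
Take $f=Q$, and let $\mathcal N$ consist of the coordinate forms, with bounds $h_i$. Then $N/Q\in\Omega_1(0)$ and $\rk(0)=D$. The digit $0$ fixes the type $0$, and every other digit sends it to $-\one$. All digits fix $-\one$, and $\rk(-\one)=H$.

Consider the words with at least $\alpha-1$ digits after their first nonzero digit. There are $p^{\alpha-1}$ windows, so by Lemma~\ref{lem:window}(b) these words give at most $p^{\alpha-1}p^{H\alpha}$ sections modulo $p^\alpha$. Every other word is $0^ku$, where $|u|\le\alpha-1$ and $u$ does not begin with $0$. There are $p^{\alpha-1}$ such words $u$, counting the empty one. By Lemma~\ref{lem:orbit}, the words $0^k$ give at most $(p^D+1)p^{\alpha-1}$ sections. This proves Theorem~\ref{thm:degree}.

For the corollary, $F=\Diag(N/Q)$ with $N=y\,(\partial_yP)(xy,y)$ and $Q=P(xy,y)/y$ \cite[Lemma~6.3]{DL87}. Take $f=Q$ and the forms $u_1$, $u_1-u_2$, $u_2-u_1$, with bounds $h$, $1$, $d-1$. Then $N\in L_1(0,-2,1)$. The words $0^k$ with $k\ge1$ lead to the type $(0,-1,0)$, of rank $(h+1)d$. All words with a nonzero digit lead to $(-1,-1,0)$, of rank $hd$. The same count applies, with one more element in the zero orbit. \qed

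\subsection{Generic types}\label{subsec:polytope}
Return to general $f$ and $\mathcal N$, and fix a type $e$. For irrational $\eta\in(0,1)$ define the \emph{generic type} $e^\eta$ by
\[
 e^\eta_\ell=\lim_{\varepsilon\downarrow0}\lfloor\varepsilon e_\ell-\eta\,\ell(\one)\rfloor .
\]
Then $e^\eta\cdot a=e^{(\eta+a)/p}$. Let $q$ be a positive common multiple of the nonzero numbers $\ell(\one)$. The type $e^\eta$ is constant on each interval $(i/q,(i+1)/q)$. Define $\mathcal T$ and $\rho$ by \eqref{eq:transfer}, with $\rk(e^\eta)$ in place of $|J_\eta|$. A power of $\mathcal T$ has positive entries, because the points $(\eta+v)/p^j$, $0\le v<p^j$, meet all the intervals when $j$ is large. The Perron--Frobenius theorem gives $\mathcal T^j1=O(\rho^j)$.

\begin{proposition}\label{prop:count}
Every $S\in\Omega_1(e)$ has $O\bigl(\sum_{j=0}^\alpha\rho^jp^{\alpha-j}\bigr)$ sections modulo $p^\alpha$. The implied constant does not depend on $S$.
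\end{proposition}

\begin{proof}
Choose $b$ with $p^b>|e_\ell|$ and $p^b>|\ell(\one)|$ for all $\ell$. Consider $0$ and the finitely many rational numbers $n/\ell(\one)\in\Zp$ with $\ell(\one)\ne0$ and $|n|\le|e_\ell|$. Let $\mathcal E$ be the set of prefixes of their $p$-adic expansions.

We claim that $e\cdot ww'$ is generic if $w\notin\mathcal E$ and $|w'|=b$. Let $ww'$ have length $k$ and value $v$, and let $\ell(\one)\ne0$. If $v\ell(\one)\equiv n\pmod{p^k}$ with $|n|\le|e_\ell|$, then $n/\ell(\one)$ lies in $\Zp$ and is congruent to $v$ modulo $p^{k-b}$. This would put $w$ in $\mathcal E$. So the closed interval between $-v\ell(\one)/p^k$ and $(e_\ell-v\ell(\one))/p^k$ contains no integer. Hence $(e\cdot ww')_\ell=e^\eta_\ell$ for irrational $\eta$ slightly larger than $v/p^k$. If $\ell(\one)=0$, the same equality follows from $p^k>|e_\ell|$. This proves the claim.

Each of our expansions has the form $w_0w_1w_1\cdots$. Since only finitely many types occur, we may lengthen $w_0$ and replace $w_1$ by a power so that $w_1$ fixes $e\cdot w_0$. By Lemmas~\ref{lem:cartier} and~\ref{lem:orbit}, for every $\beta\ge0$ the series
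\[
 C_{ww'}S\qquad(w\in\mathcal E,\ |w'|\le b+1)
\]
lie in $O(p^\beta)$ cosets of the modules $p^\beta\Omega_1(e\cdot ww')$. In particular they give $O(p^\alpha)$ sections modulo $p^\alpha$.

Every remaining word is $ww'w''$, where $w$ is its longest prefix in $\mathcal E$ and $|w'|=b+1$. By the claim, $e\cdot ww'=e^\eta$ for some $\eta$. By Lemma~\ref{lem:window}(a) and induction on $j$, the words $w''$ of length $j$ together send one coset of $p^\beta\Omega_1(e^\eta)$ to at most $(\mathcal T^j1)(\eta)$ classes modulo $p^{\beta+j}$. For $j\le\alpha$ take $\beta=\alpha-j$. This gives $O(p^{\alpha-j}\rho^j)$ sections. For $|w''|>\alpha$, apply the same estimate to the last $\alpha$ digits with $\beta=0$, once for each generic type. All these words together give $O(\rho^\alpha)$ sections.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
(a) Take $f=Q$. For $0<\varepsilon<1$ the polytopes in \eqref{eq:member} have the same rational normal fan. So one finite set $\mathcal N$ describes each of them by the inequalities $\ell\le d_\ell+\varepsilon e_\ell$, where $d_\ell=\max_{\Delta(Q)}\ell$ and $e_\ell=\max_{\Delta(N)}\ell-d_\ell$. Then $N/Q\in\Omega_1(e)$ and $\rk(e^\eta)=|J_\eta|$.

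The row sums of $\mathcal T$ are the numbers $p^{|J_\eta|+1}$. The spectral radius of an irreducible nonnegative matrix lies between the least and the greatest row sum, strictly so unless they are equal. This gives the bounds for $\rho$. It also gives $\rho\ge p$, with $\rho>p$ if $r\ge1$. The bounds for $K_\alpha(G)$ now follow from Proposition~\ref{prop:count}. Finally $J_\eta\subset J$, and $u\in J_\eta$ implies $0\le u_i<u_i+\eta\le\deg_{z_i}Q$.

(b) Let the inequalities $\ell\le d_\ell$ describe $\Delta(f)$. Write $QQ'=f^n-pE'$ with $n\ge1$ and polynomials $Q',E'$. Then
\[
 \frac NQ\equiv S:=NQ'\sum_{i<\alpha}\frac{(pE')^i}{f^{n(i+1)}}\pmod{p^\alpha},
\]
and $S\in\Omega_{c\alpha}(c\alpha,\dots,c\alpha)$ for an integer $c$ independent of $\alpha$. Let $k$ be minimal with $p^k\ge c\alpha$. There are $O(\alpha)$ words of length at most $k$. By Lemma~\ref{lem:cartier}, those of length $k$ send $S$ into $\Omega_1(e)$, where $e_\ell=1+|\ell(\one)|$. For this type, $\rk(e^\eta)$ is the number of lattice points $u$ with $u+\eta\one\in\Delta(f)$. Proposition~\ref{prop:count} gives $K_\alpha(G)=O(\alpha^2\rho(f,f)^\alpha)$. \qed

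\section{Separating windows}\label{sec:separate}

\subsection{A criterion}
From now on we use the forms of Theorem~\ref{thm:degree}, the denominator $Q$ and the type $-\one$, which we omit from the notation. Thus $L_j$ consists of the polynomials of degree less than $jh_i$ in each $z_i$. Call a series \emph{primitive} if it is nonzero modulo $p$. The elements of $\Omega_1$ that are not primitive form $p\Omega_2$. Modulo $p$, the operator $C_a$ acts on $L_1/Q$ by an $H\times H$ matrix $B_a$, with rows indexed by the source monomials. A digit is \emph{regular} if $B_a$ is invertible, and a word is regular if all its digits are.

\begin{lemma}\label{lem:planes}
For a regular word $w$ with $|w|\ge\alpha-1$, let $\Pc_w$ be the reduction of $C_w\Omega_1$ modulo $p^\alpha$. It is a free $\Z/p^\alpha$-module of rank $H$, and reduction modulo $p$ identifies $\Pc_w/p\Pc_w$ with $L_1/pL_1$. For every regular word $w'$ we have $\Pc_{w'w}=\Pc_w$, and $C_{w'}:\Pc_w\to\Pc_{ww'}$ is an isomorphism.
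\end{lemma}

\begin{proof}
The $H$ series $C_w(z^u/Q)$ with $z^u\in L_1$ are independent modulo $p$. They span a free module with $p^{H\alpha}$ elements, which is all of $\Pc_w$ by Lemma~\ref{lem:window}(b). For the rest, note that $\Pc_{w'w}\subset\Pc_w$ and $C_{w'}\Pc_w=\Pc_{ww'}$, and compare cardinalities.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\Ac$ be a set of regular digits, and let $\sigma$ be an additive map from $\Omega_1$ to an $\F_p$-space. Assume the following for all $\xi,\xi'\in\Omega_1$.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item If $\xi$ is primitive, so is $\Diag\xi$. If $\sigma(\xi)\ne0$, then $\Diag\xi\not\equiv0\pmod{p^2}$.
\item If $\sigma(\xi)\ne0$ and $a\in\Ac$, then $C_a\xi$ equals $\zeta$ or $p\zeta$ for some $\zeta\in\Omega_1$ with $\sigma(\zeta)\ne0$.
\item If $\xi,\xi'$ are primitive and $a\ne a'$ lie in $\Ac$, then $\sigma(C_a\xi)\ne\sigma(C_{a'}\xi')$.
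\item For some regular word $o$ with $|o|\ge\alpha-1$, the automorphisms $C_{ao}$ of $\Pc_o$, with $a$ regular, generate a group that is transitive on primitive elements.
\end{enumerate}
Then $K_\alpha(\Diag(N/Q))\ge(p^H-1)(|\Ac|\,p^H)^{\alpha-1}$ for every primitive $N\in L_1$.
\end{proposition}

\begin{proof}
The group in (S4) is finite, so each of its elements is a product of the maps $C_{ao}$. Since $C_o(N/Q)$ is primitive, every primitive element of $\Pc_o$ is a section of $N/Q$ modulo $p^\alpha$. For $w\in\Ac^{\alpha-1}$, the isomorphism $C_w:\Pc_o\to\Pc_w$ shows the same for $\Pc_w$. By (S1), $\Diag$ is injective on $\Pc_w$. So each window $w$ gives $(p^H-1)p^{H(\alpha-1)}$ kernel elements.

It remains to show that different windows give different elements. Two different windows end in $ay$ and $a'y$, where $a\ne a'$ and $y$ is a word of length at most $\alpha-2$. Their primitive elements are reductions of series $C_{ay}\xi$ and $C_{a'y}\xi'$ with $\xi,\xi'$ primitive. By (S3) and repeated use of (S2),
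\[
 C_{ay}\xi-C_{a'y}\xi'=C_y(C_a\xi-C_{a'}\xi')=p^j\zeta,\qquad j\le\alpha-2,\quad\sigma(\zeta)\ne0.
\]
By (S1), the diagonal of this difference is nonzero modulo $p^\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:delannoy}}
Here $p=5$, $H=1$ and $Q=1-z_1-z_2-z_1z_2$. The coefficients satisfy $g(0)=1$, $g(1)=3$ and
\begin{equation}\label{eq:delannoy}
 (n+2)g(n+2)-3(2n+3)g(n+1)+(n+1)g(n)=0.
\end{equation}
Identify series in $x$ with sequences, and put $g_1(n)=ng(n)$ and $g_2(n)=ng(n-1)$. The module $L_2/Q^2$ has the basis $1/Q$, $\theta_1(1/Q)$, $\theta_2(1/Q)$, $\zs/Q^2$. Differentiating the identity $\Diag(1-z_1-z_2-t\zs)^{-1}=((1-tx)^2-4x)^{-1/2}$ at $t=1$ gives
\[
 \Diag(\zs/Q^2)=x(1-x)(1-6x+x^2)^{-3/2}=(g_1+g_2)/4.
\]
So $\Diag(L_2/Q^2)$ is spanned by $g,g_1,g_2$. Their values at $n=0,1,2$ are $(1,3,3)$, $(0,3,1)$, $(0,1,1)$ modulo $5$, and these are independent. For $\xi\in\Omega_1$ we can therefore write
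\[
 \Diag\xi\equiv c_0g+5c_1g_1+5c_2g_2\pmod{25}
\]
and define $\sigma(\xi)=(c_0,c_1,c_2)\in\F_5^3$. We also call this vector the symbol of $\Diag\xi$. Condition (S1) holds by the same independence.

Taking $\xi=C_a(1/Q)$ gives
\begin{equation}\label{eq:mod25}
 g(5n+a)\equiv g(a)\bigl(g(n)+5u_ag_1(n)+5v_ag_2(n)\bigr)\pmod{25},
\end{equation}
where $u_a,v_a\in\F_5$ are determined by the cases $n=1,2$:
\[
\begin{array}{c|ccccc}
a&0&1&2&3&4\\ \hline
g(a)\bmod25&1&3&13&13&21\\
g(5+a)\bmod25&8&14&14&4&13\\
g(10+a)\bmod25&3&19&19&19&3\\
(u_a,v_a)&(4,4)&(0,2)&(0,0)&(3,2)&(2,4)
\end{array}
\]
Since $B_a=g(a)$, all digits are regular, and we let $\Ac$ contain all five. The five pairs are distinct, which gives (S3).

Condition (S2) is clear for primitive $\xi$. Otherwise $\xi=5\omega$ with $\omega\in\Omega_2$. Modulo $5\Diag\Omega_3$, the series $\Diag\omega$ is a combination of $g,g_1,g_2$ that is nonzero modulo $5$. Since $C_a\Omega_3\subset\Omega_1$, it suffices to show that the sequences $g(5n+a)$, $g_1(5n+a)$, $g_2(5n+a)$ have independent symbols. Modulo $25$,
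\begin{align*}
 g_1(5n+a)&\equiv a\,g(5n+a)+5g(a)g_1(n),\\
 g_2(5n+a)&\equiv a\,g(5n+a-1)+5g(a-1)g_1(n)\quad(a\ge1),\qquad g_2(5n)\equiv5g(4)g_2(n).
\end{align*}
So the span of the three symbols contains $(1,u_a,v_a)$ and $(0,1,0)$. It contains $(0,0,1)$ if $a=0$, and $(1,u_{a-1},v_{a-1})$ if $a\ge1$. As $v_a\ne v_{a-1}$, the span is $\F_5^3$.

For (S4) take $o=0^\alpha$. Comparing constant terms shows that $C_{1o}$ acts on $\Pc_o$ as multiplication by $g(5^\alpha)$. By \eqref{eq:mod25}, $g(5^\alpha)\equiv g(5)\equiv8\pmod{25}$. This is a primitive root modulo $25$, so $g(5^\alpha)$ generates $(\Z/5^\alpha)^\times$.

Proposition~\ref{prop:criterion} now gives the lower bound. Every section of $1/Q$ is primitive, so the words of length at least $\alpha-1$ give at most $5^{\alpha-1}\cdot4\cdot5^{\alpha-1}$ elements. There are fewer than $5^{\alpha-1}$ shorter words. \qed

\section{The recurrence of a generic diagonal}\label{sec:generic}

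This section works in characteristic zero. Let $m\ge2$ and $H\ge2$. Let $f=\sum f_uz^u$, summed over the box $0\le u_i\le h_i$, have $D$ independent variables as coefficients. Put $\kk=\QQ(f_u)$, and let $L_j$ have coefficients in $\kk$. We use the identity
\begin{equation}\label{eq:reduce}
 j\,\frac{A\,\theta_if}{f^{j+1}}=\frac{\theta_iA-sA}{f^j}-(\theta_i-s)\frac A{f^j},
\end{equation}
in which $s$ is any scalar.

\subsection{A basis}
Put $R=m!\,H$ and $H'=(2^m-m)H\ge2H$. With $L_0=0$, define
\[
 \bar L_j=L_j\Big/\Bigl(fL_{j-1}+\sum_i(\theta_if)L_{j-1}\Bigr)\qquad(j\ge1).
\]

\begin{lemma}\label{lem:jacobian}
The map $\varphi=(f:\theta_1f:\dots:\theta_mf)$ is a finite flat morphism $(\mathbb P^1)^m\to\mathbb P^m$ of degree $R$. We have $\bar L_j=0$ for $j>m$, $\sum_j\dim\bar L_j=R$, $\dim\bar L_1=H$ and $\dim\bar L_2=H'-H$.
\end{lemma}

\begin{proof}
Regard $f$ and the $\theta_if$ as sections of the ample bundle $\mathcal O(h)=\mathcal O(h_1,\dots,h_m)$. By Bertini's theorem, $f$ cuts out a smooth or empty hypersurface on every torus orbit. So these sections have no common zero. Hence $\varphi$ is finite of degree $m!\,H$, and it is flat because both varieties are smooth.

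We have $L_j=H^0(\mathcal O(jh-\one))$. By the K\"unneth formula, $\mathcal O(jh-\one)$ has no cohomology in degrees $1,\dots,m-1$ for any $j\in\Z$. By Horrocks' criterion, $\varphi_*\mathcal O(-\one)$ is a sum of line bundles. Thus $\bigoplus L_j$ is free over the coordinate ring of $\mathbb P^m$, and
\[
 \sum_j(\dim\bar L_j)T^j=H(1-T)^{m+1}\sum_{j\ge1}j^mT^j.
\]
The right side is $H$ times the Eulerian polynomial $T+(2^m-m-1)T^2+\cdots$, which has degree $m$ and value $m!$ at $T=1$.
\end{proof}

Choose monomials $z^u\in L_j$ that form a basis of $\bar L_j$. List the fractions $z^u/f^j$ by increasing $j$ as $b_1,\dots,b_R$. The first $H$ have $j=1$, and the first $H'$ have $j\le2$.

\subsection{Critical points}
Let $Z=\varphi^{-1}(0:1:\dots:1)$. It lies in the torus, because $\theta_if=0$ where $z_i=0$ and $\theta_if=h_if$ where $z_i=\infty$. There it is defined by
\begin{equation}\label{eq:critical}
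 f=0,\qquad\theta_1f=\dots=\theta_mf.
\end{equation}

\begin{lemma}\label{lem:critical}
The ring $\kk[Z]$ is a field of degree $R$ over $\kk$, and $\operatorname{Gal}(\bar\kk/\kk)$ acts doubly transitively on the points of $Z$. The values $\lambda_1,\dots,\lambda_R$ of $\zs$ at these points are multiplicatively independent.
\end{lemma}

\begin{proof}
At a fixed point $z$ of the torus, \eqref{eq:critical} imposes $m$ independent linear conditions on $f$. The pairs $(f,z)$ satisfying them form a vector bundle over the torus. This is an integral variety, and $Z$ is its generic fibre over the space of coefficients. So $\kk[Z]$ is a field.

Next consider two points $z\ne z'$, and put $t_i=z_i'/z_i$. A dependence among their $2m$ conditions is an identity $\ell_0(u)=t^u\ell(u)$ on the lattice points of the box. Here $\ell_0$ and $\ell$ are nonzero affine functions that are invariant under $u\mapsto u+\one$. Write $\ell(u)=c+\sum c_iu_i$, so that $\sum c_i=0$. For $i\ne j$, the mixed second difference of $t^u\ell(u)$ vanishes:
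\begin{equation}\label{eq:second}
 (t_i-1)(t_j-1)\ell(u)+t_i(t_j-1)c_i+t_j(t_i-1)c_j=0\qquad(u_i<h_i,\ u_j<h_j).
\end{equation}
Also $\ell_0(\one)=\ell_0(0)$ gives $(t_1\cdots t_m-1)c=0$. If only one $t_i$ differs from $1$, these equations force $\ell=0$.

So suppose that $t_i\ne1$ and $t_j\ne1$. By \eqref{eq:second}, $\ell$ is constant on the indicated range. Hence $c_l=0$ for $l\ne i,j$, and $c_i=-c_j$ determines $c$. Since $\ell\ne0$ we have $c_i\ne0$, and therefore $h_i=h_j=1$. All other $t_l$ equal $1$, since otherwise the pair $j,l$ would give $c_i=0$. Now \eqref{eq:second} reads $(t_i-1)(t_j-1)c=(t_i-t_j)c_i$, so $(t_i-t_j)(t_it_j-1)=0$. As $H\ge2$, this case needs $m\ge3$.

Thus the conditions are dependent only on a set of pairs of codimension at least $2$, and there their rank is $2m-1$. The corresponding triples $(f,z,z')$ form a set of dimension at most $D-1$, which misses the generic fibre. The other triples form a vector bundle over a dense open set of pairs. So the complement of the diagonal in $Z\times Z$ is the spectrum of the function field of this bundle. This is double transitivity. The function $t_1\cdots t_m$ is not constant on the bundle, so no ratio $\lambda_i/\lambda_j$ with $i\ne j$ is a root of unity.

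The multiplicative relations among the $\lambda_i$ span a Galois submodule of $\QQ^R$. By double transitivity, a nonzero submodule contains either $(1,\dots,1)$ or all vectors with sum zero. We have just excluded the second case. The first is impossible because the automorphism $f_u\mapsto2^{u_1}f_u$ of $\kk$ divides $\prod_i\lambda_i$ by $2^R$.
\end{proof}

\subsection{The difference module}
Let $s$ be a variable, and put
\[
 \Hc=\kk(s)[z^{\pm1},1/f]\Big/\sum_i(\theta_i-s)\,\kk(s)[z^{\pm1},1/f].
\]
The map $\tau:\omega(s)\mapsto\zs^{-1}\omega(s+1)$ induces a bijection of $\Hc$. Consider sequences up to finitely many terms, which we call \emph{germs}. Let $s$ act on germs as multiplication by $n$, and let $\tau$ act as the shift. Sending $\omega(s)$ to the coefficient of $\zs^n$ in $\omega(n)$ gives a linear map from $\Hc$ to germs that commutes with $\tau$. We call it the diagonal map. The image of $1/f$ specializes to the Delannoy numbers at
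\[
 f^\circ=(1-z_1-z_2-z_1z_2)\prod_{i\ge3}(1-z_i).
\]
In particular $\Hc\ne0$.

\begin{lemma}\label{lem:module}
The classes of $b_1,\dots,b_R$ form a basis of $\Hc$. After they are multiplied by suitable powers of $s$, the matrix of $\tau$ is regular at $s=\infty$ and has eigenvalues $\lambda_1^{-1},\dots,\lambda_R^{-1}$ there.
\end{lemma}

\begin{proof}
For $A\in\kk[z^{\pm1}]$ and $j\ge1$, let $[A,j]$ be the class of $(j-1)!\,s^{-j}A/f^j$. Let $\Lambda$ be the span of these classes over the local ring of $\kk(s)$ at infinity. By \eqref{eq:reduce},
\begin{equation}\label{eq:brackets}
 [z^uf,j+1]=\frac js\,[z^u,j],\qquad[z^u\theta_if,j+1]=\Bigl(\frac{u_i}s-1\Bigr)[z^u,j].
\end{equation}
So $[z^u,j]$ is a unit multiple of $[z^u\theta_if,j+1]$, and also of $[z^u(\theta_if-h_if),j+1]$. The first substitution increases $u_i$ in every term, and the second increases $jh_i-u_i$. Neither decreases any $u_l$ or $jh_l-u_l$. Hence $\Lambda$ is spanned by the $[A,j]$ with $A\in L_j$. Now use \eqref{eq:brackets} from left to right to lower $j$. This shows that $\Lambda$ is spanned by the $R$ rescaled classes $b_i$. In particular $\Lambda$ is free of rank $\dim\Hc$.

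The field $\kk[Z]$ is the quotient of $\kk[z^{\pm1},t]$ by $tf$ and the $1+t\theta_if$. By \eqref{eq:brackets}, the rule $At^j\mapsto[A,j+1]$ defines a surjection $\kk[Z]\to\Lambda/s^{-1}\Lambda$. It carries multiplication by $\zs^{-1}$ to $\tau$. The $\lambda_i$ are distinct, so $\zs^{-1}$ generates $\kk[Z]$ and the kernel is an ideal. Since $\Hc\ne0$, the kernel is zero. Both claims follow.
\end{proof}

Put $\KK=\bar\kk(s)$, and from now on extend the scalars of $\Hc$ to $\KK$.

\begin{lemma}\label{lem:notsplit}
$\Hc$ is not a direct sum of $\tau$-stable lines.
\end{lemma}

\begin{proof}
If it were, we could kill the components of $1/f$ one at a time. So a product of first-order operators in $\KK[\tau]$ would annihilate the diagonal of $1/f$. Choose a valuation ring of $\bar\kk$ that contains $\QQ[f_u]$ and is centred at $f^\circ$, and let $\kk_0$ be its residue field. The Gauss extension of the valuation to $\KK$ is invariant under the shift. Multiply each factor by a constant so that it is integral with nonzero reduction, and reduce. Then a product of nonzero operators of order at most one in $\kk_0(s)[\tau]$ annihilates the Delannoy germ.

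It is therefore enough to show that the operator in \eqref{eq:delannoy} is irreducible over $\kk_0(s)$. Indeed, the germ then generates a simple module of dimension two, in which no nonzero element is killed by such a factor. A right factor $\tau-y(s)$ would give
\[
 (s+2)\,y(s+1)\,y(s)-3(2s+3)\,y(s)+s+1=0.
\]
Expanding at infinity gives $y=\zeta\bigl(1-\tfrac1{2s}+\cdots\bigr)$ with $\zeta^2-6\zeta+1=0$. On the other hand, Petkov\v sek's normal form \cite{Pe92} is $y=\zeta\,\frac{A(s)}{B(s)}\frac{C(s+1)}{C(s)}$, with monic polynomials $A,B,C$ such that $A$ divides the trailing coefficient $s+1$ and $B$ divides the shifted leading coefficient $s+1$. As $y$ has degree zero, $A=B$. This gives $\deg C=-\tfrac12$, which is absurd.
\end{proof}

\subsection{Zariski density}
Write $\tau b_i=\sum_jM_{ij}(s)b_j$ with $M\in\mathrm{GL}_R(\kk(s))$. Let $a_0$ be an integer such that $M(a)$ is defined and invertible for all integers $a\ge a_0$. Define
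\[
 Y_{a_0}=I,\qquad Y_{a+1}=M(a)Y_a\quad(a\ge a_0).
\]

\begin{proposition}\label{prop:dense}
The matrices $Y_a$ are Zariski dense in the space of $R\times R$ matrices. The diagonal map is injective on $\Hc$.
\end{proposition}

\begin{proof}
Let $\mathcal S=\KK[X_{ij}]$ be the symmetric algebra of $\Hc^{\oplus R}$, where $X_{ij}$ is $b_i$ in the $j$th summand. Then $\tau$ acts on $\mathcal S$, and $\operatorname{End}\Hc$ acts by derivations. Let $\mathfrak g\subset\operatorname{End}\Hc$ be the Lie algebra that preserves every finite-dimensional subspace $W\subset\mathcal S$ with $\tau W=W$. It is defined by linear equations over $\KK$. We show that $\mathfrak g=\operatorname{End}\Hc$.

Let a hat denote extension of scalars to $\widehat\KK=\bar\kk((1/s))$. The eigenvalues in Lemma~\ref{lem:module} are distinct. So successive changes of basis $I+s^{-n}X$ remove all off-diagonal terms from the matrix of $\tau$. We obtain a basis $e_1,\dots,e_R$ of $\widehat\Hc$ with $\tau e_i=\lambda_i^{-1}(1+O(1/s))e_i$. The monomials in these vectors split $\widehat{\mathcal S}$ into $\tau$-stable lines. Rescaling a generator of such a line does not change the value at infinity of its multiplier. By multiplicative independence, lines of different weights for the diagonal torus are therefore not isomorphic. Hence every $\widehat W$ is the sum of its weight spaces, and $\widehat{\mathfrak g}$ contains all diagonal matrices.

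It follows that $\widehat{\mathfrak g}$ is spanned by the diagonal matrices and some of the matrix units $E_{ij}$. The group $\operatorname{Gal}(\bar\kk/\kk)$ commutes with $\tau$, so it preserves $\mathfrak g$. It permutes the lines $\widehat\KK e_i$ as it permutes the $\lambda_i$. By double transitivity, $\widehat{\mathfrak g}$ contains all or none of the $E_{ij}$ with $i\ne j$.

Suppose it contains none. Then $\mathfrak g$ is a reduced commutative algebra of dimension $R$, hence a product of finite extensions of $\KK$. Conjugation by $\tau$ preserves $\mathfrak g$ and fixes its idempotents, which are sums of the $E_{ii}$. So the shift extends to an automorphism of each factor. The finite branch points of a factor form a finite set invariant under $s\mapsto s+1$, and so there are none. The affine line is simply connected, so each factor is $\KK$. The $R$ primitive idempotents then split $\Hc$ into $\tau$-stable lines, contrary to Lemma~\ref{lem:notsplit}. Thus $\mathfrak g=\operatorname{End}\Hc$.

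In particular $\Hc$ has no proper nonzero $\tau$-stable subspace, and the diagonal map is injective. Next map $X_{ij}$ to the germ of $a\mapsto(Y_a)_{ij}$. This ring homomorphism commutes with $\tau$. Its kernel $\mathcal I$ is therefore stable under $\mathfrak g$, and hence under left multiplication of $X$ by $\mathrm{GL}_R$. If $\mathcal I\ne0$, its zero set contains no invertible matrix. By the Nullstellensatz, $\mathcal I$ then contains a power of $\det X$. This is impossible, since $\det Y_a\ne0$. So $\mathcal I=0$.
\end{proof}

\section{Digit matrices and the generic lower bound}\label{sec:lower}

\subsection{A lemma on finite groups}

\begin{lemma}\label{lem:group}
For each $H\ge2$ there is an integer $\nu_0$ with the following property. Let $p>\nu_0$, and let $\Gamma$ be the reduction modulo $p$ of a subgroup $\widetilde\Gamma\subset\mathrm{GL}_H(\Z/p^\alpha)$. If no nonzero polynomial over $\overline\F_p$ of degree at most $\nu_0$ vanishes on $\Gamma$, then $\widetilde\Gamma$ is transitive on the vectors that are nonzero modulo $p$.
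\end{lemma}

\begin{proof}
If $p\nmid|\Gamma|$, Jordan's theorem gives an abelian subgroup of index bounded in terms of $H$. This subgroup is diagonalizable, so each of its cosets lies in a hyperplane. For large $\nu_0$ this is excluded. Hence $\Gamma$ has elements of order $p$.

Their logarithms span a nonzero subspace $\mathfrak s\subset\mathfrak{sl}_H(\overline\F_p)$ that is stable under conjugation by $\Gamma$. Suppose a linear form $\psi$ vanishes on $\mathfrak s$ but not on $\mathfrak{sl}_H$, and take $0\ne X\in\mathfrak s$. The polynomial $\gamma\mapsto\psi(\gamma X\operatorname{adj}\gamma)$ has degree $H$ and vanishes on $\Gamma$. It is nonzero, because $\mathfrak{sl}_H$ is an irreducible $\mathrm{GL}_H$-module for $p>H$. This contradiction shows that $\mathfrak s=\mathfrak{sl}_H$.

So the one-parameter groups $\exp(t\log\gamma)$, for $\gamma\in\Gamma$ of order $p$, generate the algebraic group $\mathbf G=\mathrm{SL}_H$. Nori's theorem \cite[Theorem~B]{No87} states that, for $p$ large in terms of $H$, the elements of order $p$ in $\Gamma$ and those in $\mathbf G(\F_p)$ generate the same group. Hence $\Gamma\supset\mathrm{SL}_H(\F_p)$, which proves transitivity modulo $p$.

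We lift as in \cite[Chapter~IV, \S3.4]{Se68}. Let $E$ be a nilpotent matrix of rank one over $\F_p$, and choose $\gamma\in\widetilde\Gamma$ with $\gamma\equiv I+E\pmod p$. For $p\ge5$ we have $\gamma^p\equiv I+pE\pmod{p^2}$, because the sums of $1$, $i$ and $i^2$ over $i\in\F_p$ vanish. Hence $\gamma^{p^n}\equiv I+p^nE\pmod{p^{n+1}}$ for $1\le n<\alpha$. These matrices $E$ span $\mathfrak{sl}_H(\F_p)$, and a traceless matrix can send a given nonzero vector to any vector. So we can correct the digits of a vector one level at a time.
\end{proof}

\subsection{The choice of \texorpdfstring{$\delta$}{delta}}
Put $\nu=\nu_0+H'+\kappa H$. By the definition of $M$, there are identities
\begin{equation}\label{eq:contiguity}
 \zs^{-1}b_i=\sum_jM_{ij}(s)b_j+\sum_l(\theta_l-s)\,\omega_{il}(s).
\end{equation}
Choose $c\ge m$ so that each $\omega_{il}$ is $A/f^c$, where the exponents of $A$ satisfy $-c\le u_j\le ch_j+c$. Take $a_0>c$ larger than all integer poles of the coefficients in \eqref{eq:contiguity} and all integer zeros of $\det M$.

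By Proposition~\ref{prop:dense}, there is an $a_1$ such that no nonzero polynomial of degree at most $\nu$ vanishes at all of $Y_{a_0},\dots,Y_{a_1}$. Let $g_i(n)$ be the coefficient of $\zs^n$ in $b_i$. By the same proposition, the $2R$ sequences $g_i(n)$, $ng_i(n)$ are linearly independent over $\kk$. Each of these two facts is witnessed by one nonzero minor. Choose a nonzero $\delta\in\Z[f_u]$ so that the following hold over $\Z[f_u,1/\delta]$.
\begin{enumerate}[label=(\roman*)]
\item The constant term of $f$ and all primes up to $\max(3,\nu_0,a_1+c)$ are units.
\item The identities \eqref{eq:contiguity} at $s=a_0,\dots,a_1$ have coefficients in this ring, and the two minors are units.
\item The chosen monomials form a basis of $\bar L_j$ for $j\le m+1$.
\end{enumerate}
For $j\ge2$, the module $L_j$ is spanned by the products of $L_{j-1}$ with the monomials of the box. So $\bar L_{m+1}=0$ implies $\bar L_j=0$ for all $j>m$.

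Now let $p$ and $Q$ be as in Theorem~\ref{thm:lower}, and specialize $f$ to $Q$. Properties (i)--(iii) persist over $\Zp$, and the two facts above persist modulo $p$.

\subsection{The digit matrices}
Put $V=(\bar L_1\oplus\bar L_2)\otimes\F_p$, a space of dimension $H'$. For $\xi\in\Omega_1$ write $\xi\equiv A_1/Q+pA_2/Q^2\pmod{p^2}$ with $A_j\in L_j$, and let $\sigma(\xi)\in V$ be the class of $(A_1,A_2)$. This depends only on $\xi$ modulo $p^2$. Indeed, if $\xi\equiv0$, then $A_1=pA$ and $A_2\equiv-QA\pmod p$. The map $\sigma$ kills $p\Omega_1$. It also kills $p\theta_l\Omega_1$, because
\[
 p\theta_l\xi\equiv p\,(Q\,\theta_lA_1-A_1\theta_lQ)/Q^2\pmod{p^2}.
\]
By \eqref{eq:rules} we obtain
\begin{equation}\label{eq:exact}
 \sigma\bigl(C_a(\theta_l-a)\omega\bigr)=0\qquad\text{whenever }C_a\omega\in\Omega_1.
\end{equation}
Each $C_ab_i$ lies in $\Omega_1$, since $m\le p$. Let $\Pi_a$ be the $R\times H'$ matrix with rows $\sigma(C_ab_i)$, and let $\Psi_a$ consist of its first $H'$ rows. The upper left $H\times H$ block of $\Psi_a$ is $B_a$.

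\begin{lemma}\label{lem:digits}
No nonzero polynomial over $\overline\F_p$ of degree at most $\nu$ vanishes at all of $\Psi_{a_0},\dots,\Psi_{a_1}$.
\end{lemma}

\begin{proof}
Let $a_0\le a<a_1$ and $\omega=\omega_{il}(a)$. Then $C_a\omega=C_{a+c}(\zs^c\omega)$ and $\zs^c\omega\in\Omega_c(2c\one)$. The digit $a+c$ sends the type $2c\one$ to $-\one$, so $C_a\omega\in\Omega_1$ by Lemma~\ref{lem:cartier}. Apply $\sigma C_a$ to \eqref{eq:contiguity} at $s=a$. By \eqref{eq:rules} and \eqref{eq:exact} we get $\Pi_{a+1}=M(a)\Pi_a$. Hence
\[
 \Pi_a=Y_a\Pi_{a_0}\qquad(a_0\le a\le a_1).
\]

Next we show that $\Pi_a$ has rank $H'$. Let $\mathcal D=\sum_{j=1}^{2p}(j-1)!\,L_j/Q^j$. Since $p$ divides $(j-1)!$ for $j>p$, Lemma~\ref{lem:cartier} gives $C_a\mathcal D\subset\Omega_1+p\Omega_2=\Omega_1$. Multiply \eqref{eq:reduce} at $s=a$ by $(j-1)!$ and use (iii). Descending on the pole order, we find
\[
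 \mathcal D\subset\sum_i\Zp b_i+\sum_l(\theta_l-a)\mathcal D.
\]
By \eqref{eq:exact}, the row space of $\Pi_a$ contains $\sigma(C_a\mathcal D)$. For $A_1\in L_1$ and $A_2\in L_2$, the series $\zs^aA_1(z^p)/Q^p$ and $p\zs^aA_2(z^p)/Q^{2p}$ lie in $\mathcal D$. Their images under $C_a$ are congruent to $A_1/Q$ modulo $p$ and to $pA_2/Q^2$ modulo $p^2$. Under $\sigma$ these give the classes $(A_1,*)$ and $(0,A_2)$, which span $V$.

Consequently the linear map that sends $Y$ to the first $H'$ rows of $Y\Pi_{a_0}$ is onto the space of $H'\times H'$ matrices. A nonzero polynomial vanishing at all the $\Psi_a$ would pull back to a nonzero polynomial of the same degree vanishing at all the $Y_a$. This is excluded by (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
Let $V_a\subset V$ be the span of the first $H$ rows of $\Psi_a$. We choose a set $\Ac$ of $\kappa$ digits such that
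\[
 \det B_a\ne0,\qquad\det\Psi_a\ne0,\qquad V_a\cap V_{a'}=0\qquad(a,a'\in\Ac,\ a\ne a').
\]
The digits are chosen one at a time. For each earlier digit $a'$ we have $\dim V/V_{a'}\ge H$. So the third condition follows from the nonvanishing of an $H\times H$ minor of the first $H$ rows of $\Psi_a$, projected to $V/V_{a'}$. The product of all the required determinants is a nonzero polynomial in $\Psi_a$ of degree at most $H'+\kappa H$. Lemma~\ref{lem:digits} supplies the next digit.

We now check the hypotheses of Proposition~\ref{prop:criterion}. Let $\xi=A/Q+p\omega$ be primitive, with $A\in L_1$ and $\omega\in\Omega_2$. Its diagonal is primitive, because $g_1,\dots,g_H$ are independent modulo $p$. For $a\in\Ac$, the vector $\sigma(C_a\xi)=\sigma(C_a(A/Q))$ is a nonzero element of $V_a$. This proves (S3), and also (S1) and (S2) for primitive $\xi$.

Next let $\sigma(\xi)\ne0$ with $\xi$ not primitive. Then $\xi=p\omega$ with $\omega\in A/Q^2+p\Omega_3$, where $A\in L_2$ has nonzero class in $\bar L_2\otimes\F_p$. By (iii) and \eqref{eq:reduce}, for any $a\in\Ac$ we can write
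\[
 \frac A{Q^2}=\sum_{i\le H'}c_ib_i+\sum_l(\theta_l-a)\omega_l,\qquad\omega_l\in L_1/Q,
\]
where $c_i$ is a unit for some $i>H$. The diagonal of the second sum is a combination of the sequences $(n-a)g_i(n)$ with $i\le H$. So $\Diag\omega\not\equiv0\pmod p$, which gives (S1). Also $C_a\Omega_3\subset\Omega_1$, so \eqref{eq:exact} gives $\sigma(C_a\omega)=(c_1,\dots,c_{H'})\Psi_a\ne0$. This is (S2).

For (S4), let $o$ be a power of one regular digit, of length at least $\alpha-1$, whose matrix modulo $p$ is the identity. Then $C_{ao}$ acts on $\Pc_o/p\Pc_o$ by $B_a$. If a nonzero polynomial of degree at most $\nu_0$ vanished on all invertible $B_a$, its product with $\det$ would vanish on all $B_a$, contrary to Lemma~\ref{lem:digits}. So Lemma~\ref{lem:group} gives (S4), and Proposition~\ref{prop:criterion} proves the theorem. \qed

\section{Open questions}

\begin{enumerate}[label=\arabic*.]
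\item \emph{The exact supremum.} Is the supremum in \eqref{eq:sup} equal to $H+1$ when $H\ge2$? It would suffice to find sets $\Ac$ of size $p^{1-o(1)}$ in Proposition~\ref{prop:criterion}.
\item \emph{Small primes.} Theorem~\ref{thm:lower} needs $p$ to be large in terms of the degrees. How large can the slope be for $p=2$?
\item \emph{Algebraic series.} Determine the best slope for equations of bidegree $(h,d)$. Our lower bound does not cover their Newton polygons, and we do not claim that Corollary~\ref{cor:furst} is optimal.
\end{enumerate}

\section*{Use of AI tools}
This paper was written by Claude (Anthropic). No proof depends on a machine computation. The only numerical data used in the proofs are the fifteen Delannoy numbers in Section~\ref{sec:separate}.

\end{document}
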